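\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\SJ}{\operatorname{SJ}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cclass}{\mathcal C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\com}[3]{[#1,{}_{#2}\,#3]}

\title{The group class $\SJ$ is recognizable exactly at\\ the $\omega_1$-strongly compact cardinals}
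\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SJ$ be the class of groups having a general abelian series of subnormal subgroups, and let $\kappa$ be an uncountable cardinal. We prove that membership in $\SJ$ is determined by the subgroups of cardinality less than $\kappa$ if and only if $\kappa$ is $\omega_1$-strongly compact. We also construct, in ZFC, torsion-free groups of each of the cardinalities $\aleph_1,\aleph_2,\ldots$ and $\beth_\omega$ which lie outside $\SJ$ while all their subgroups of smaller cardinality lie in $\SJ$.
\end{abstract}

\section{Introduction}

Let $\kappa$ be an uncountable cardinal. We call a group class $\mathfrak X$ \emph{$\kappa$-recognizable} if every group outside $\mathfrak X$ has a subgroup of cardinality less than $\kappa$ which is outside $\mathfrak X$. For $\kappa=\aleph_1$ this is the countable recognizability studied by Baer \cite{Baer}. The condition becomes weaker as $\kappa$ grows. So, when a class fails to be countably recognizable, one would like to know how large the subgroups must be before they detect it, and whether there is any bound at all.

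The answer may depend on set theory. Freeness is not countably recognizable \cite{Higman}, yet Shelah proved that a group of singular cardinality is free if all its smaller subgroups are free~\cite{Shelah}. For abelian groups $A$, Eda and Abe \cite{EdaAbe} determined the cardinals $\kappa$ for which the intersection of the kernels of all homomorphisms $A\to\Z$ can always be computed from subgroups of cardinality less than $\kappa$. In the terminology of Bagaria and Magidor \cite{BM1,BM2}, these are the \emph{$\omega_1$-strongly compact} cardinals: the uncountable $\kappa$ such that every $\kappa$-complete proper filter, on any set, extends to a countably complete ultrafilter. Strongly compact cardinals have this property, and if $\kappa$ has it then there is a measurable cardinal $\leq\kappa$.

This paper concerns the class $\SJ$ of groups with a general abelian series of subnormal subgroups, one of the standard generalizations of solubility (see \cite{Robinson}). Brescia, Di Siena, Ingrosso and Trombetti \cite{BDIT} have recently shown that $\SJ$ is not countably recognizable, which settles a problem posed in 2016. Their example is an amalgam indexed by pairs of countable ordinals. It leaves open whether $\SJ$ is $\aleph_2$-recognizable, or $\kappa$-recognizable for any other $\kappa$. We answer this for every cardinal.

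\begin{maintheorem}
Let $\kappa$ be an uncountable cardinal. The class $\SJ$ is $\kappa$-recognizable if and only if $\kappa$ is $\omega_1$-strongly compact. If $\kappa$ is not $\omega_1$-strongly compact, there is a torsion-free group $G\notin\SJ$ all of whose subgroups of cardinality less than $\kappa$ belong to $\SJ$. If no cardinal $\leq\kappa$ is measurable, one can take $|G|=2^\kappa$.
\end{maintheorem}

Thus the existence of a cardinal at which $\SJ$ is recognizable is a large cardinal axiom. The Main Theorem has a sharper form in which the size of the group is also fixed. Let $\omega^\lambda$ be the topological product of $\lambda$ copies of the discrete space $\omega$. A space is \emph{$\kappa$-Lindel\"of} if each of its open covers has a subcover of cardinality less than $\kappa$.

\begin{theorem}\label{thm:two}
Let $\kappa\leq\lambda$ be uncountable cardinals with $\lambda^{\aleph_0}=\lambda$. The following are equivalent:
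\begin{enumerate}
\item a group of cardinality at most $\lambda$ belongs to $\SJ$ whenever all its subgroups of cardinality less than $\kappa$ do;
\item the space $\omega^\lambda$ is $\kappa$-Lindel\"of.
\end{enumerate}
\end{theorem}

Condition (ii) has been studied at length; see Lipparini \cite{Lipparini} for its history and its relation to infinitary logic. The case $\kappa=\lambda$ is of particular interest. Let us call an uncountable group \emph{critical} if it is not an $\SJ$-group but all its subgroups of smaller cardinality are. We write $\bb$ for the bounding number, which satisfies $\aleph_1\leq\bb\leq2^{\aleph_0}$.

\begin{theorem}\label{thm:critical}
There is a torsion-free critical group of cardinality $\lambda$ in each of the following cases:
\begin{enumerate}
\item $\lambda=\aleph_k$ with $1\leq k<\omega$;
\item $\lambda\geq\bb$ and no cardinal $\leq\lambda$ is weakly inaccessible;
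\item $\lambda$ is a singular strong limit cardinal with no measurable cardinal below it, for instance $\lambda=\beth_\omega$;
\item $\lambda$ is regular and uncountable, and has a non-reflecting stationary set of ordinals of cofinality~$\omega$.
\end{enumerate}
No critical group has weakly compact cardinality. Under the axiom of constructibility, critical groups exist in precisely those uncountable cardinalities which are not weakly compact.
\end{theorem}

The case $\lambda=\aleph_1$ gives a new proof of the theorem of \cite{BDIT}, with no use of amalgams. Part~(iii) shows that Shelah's singular compactness theorem has no analogue for $\SJ$.

Let us outline the argument. A \emph{weight} on a set $V$ assigns a natural number $w(s)$ to every non-empty finite subset $s$ of $V$. A \emph{majorant} of $w$ is a function $f\colon V\to\omega$ whose maximum on each such $s$ is at least $w(s)$. For an arbitrary weight we build a group $G(w)$ with distinguished elements $g_v$, $v\in V$. If $G(w)$ has an abelian series of subnormal subgroups, the defects of the terms at which the $g_v$ first appear form a majorant. This way of forcing large defects is taken from \cite{BDIT}, where it is applied to one particular function on pairs.

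The new point is that a majorant on a subset $X\subseteq V$, of any cardinality, makes the part of $G(w)$ supported on $X$ an $\SJ$-group. In fact that part embeds in a cartesian power of a single countable $\SJ$-group $H$, the coordinates being the majorants on $X$. The group $H$ is built from Hall's generalized wreath products \cite{Hall}, by a variant of the Kov\'acs--Neumann iteration \cite{KN} which is also used in \cite{BDIT}. We then turn open covers of $\omega^\lambda$ into weights, and here we need finite sets of unbounded size. In the opposite direction, we describe the $\SJ$-series of a group by closed conditions in a power of $\omega$.

\section{Preliminaries}

Here we fix the notation and collect the standard facts on which the proofs rest. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a group $K$ and a set $I$, the cartesian power $K^I$ is the group of all functions $I\to K$.

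\begin{definition}\label{def:SJ}
A \emph{series} of a group $G$ is a chain of subgroups, including $\{1\}$ and $G$ and closed under non-empty unions and intersections, such that $A\trianglelefteq B$ for every \emph{jump} $(A,B)$, that is, for every pair $A<B$ of consecutive terms. The groups $B/A$ are its \emph{factors}, and the series is \emph{abelian} if they are all abelian. An \emph{$\SJ$-series} is an abelian series whose terms are all subnormal in $G$, and $\SJ$ is the class of groups which have one.
\end{definition}

This agrees with the definition in \cite{BDIT}. For each $g\neq1$ there is exactly one jump $(A,B)$ with $g\in B\setminus A$: the group $A$ is the union of the terms omitting $g$, and $B$ is the intersection of those containing it. We say that this jump \emph{covers} $g$.

For subgroups $M,K$ of a group $G$, put $\com M0K=M$ and $\com M{n+1}K=[\com MnK,K]$. These subgroups increase with $M$ and with $K$. By induction on $n$, each element of $\com MnK$ lies in $\com{M_0}n{K_0}$ for some finitely generated $M_0\leq M$ and $K_0\leq K$. The $n$-th iterated normal closure of $K$ in $G$ is $K\com GnK$, and hence
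\begin{equation}\label{eq:defect}
K\text{ is subnormal of defect at most $n$ in }G
\quad\Longleftrightarrow\quad \com GnK\leq K.
\end{equation}

\begin{lemma}\label{lem:closure}
A group having a series of normal subgroups with factors in $\SJ$ belongs to~$\SJ$. The class $\SJ$ is closed under subgroups, extensions and cartesian products.
\end{lemma}

\begin{proof}
Into each jump of the given normal series insert the inverse images of the terms of an $\SJ$-series of its factor. Consider a non-empty family of terms of the enlarged chain, and let $U$ be the union of the old terms contained in some member of the family. Either the family has union $U$, or its members above $U$ all lie in a single old jump starting at $U$. In both cases its union is a term. Intersections are treated dually, so we have an abelian series. Each term is subnormal in a normal subgroup, and therefore in the whole group.

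Extensions are a special case. For a product $\prod_{\alpha<\mu}G_\alpha$, use the normal subgroups $N_\beta$, $\beta\leq\mu$, consisting of the elements which are trivial in all coordinates below $\beta$. For a subgroup, intersect it with the terms of an $\SJ$-series.
\end{proof}

\begin{lemma}\label{lem:displace}
Let $K\leq G$ and $g\in G$ satisfy $[K,K^g]=\{1\}$. Then $K'\leq[K,\gen g]$. If $K$ is perfect, then $K\leq\com Kn{\gen g}$ for every $n$.
\end{lemma}

\begin{proof}
The subgroup $[K,\gen g]$ is normalized by $K$. For $h,k\in K$ it therefore contains
\[
[[h,g],k]=[h^{-1}h^g,k]=[h^{-1},k].
\]
The second assertion follows by induction on $n$.
\end{proof}

We turn to set theory. A family of functions $\omega\to\omega$ is \emph{bounded} if a single function eventually dominates each of its members. A countable union of bounded families is bounded. The least cardinality of an unbounded family is $\bb$, and it is attained by a family of increasing functions. A stationary subset $S$ of a regular cardinal $\lambda$ is \emph{non-reflecting} if $S\cap\beta$ is non-stationary in $\beta$ for every $\beta<\lambda$ of uncountable cofinality. We shall quote three results.

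\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item \textnormal{(Bagaria--Magidor \cite{BM2}; in this form, Usuba \cite[Section~3]{Usuba}.)} An uncountable cardinal $\kappa$ is $\omega_1$-strongly compact if and only if $\omega^\lambda$ is $\kappa$-Lindel\"of for every cardinal $\lambda$.
\item \textnormal{(Mycielski \cite{Mycielski}.)} If $\lambda$ is uncountable and no cardinal $\leq\lambda$ is weakly inaccessible, then $\omega^\lambda$ is not $\lambda$-Lindel\"of.
\item \textnormal{(Jensen \cite{Jensen}; see also \cite[Chapter~VI]{EM}.)} Under the axiom of constructibility, every regular uncountable cardinal which is not weakly compact has a non-reflecting stationary set of ordinals of cofinality $\omega$.
\end{enumerate}
\end{theorem}

A product of at most $\lambda$ non-empty countable discrete spaces is a continuous image of $\omega^\lambda$, so it is $\kappa$-Lindel\"of whenever $\omega^\lambda$ is. The argument for the next lemma goes back to \L o\'s (see \cite{Lipparini}).

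\begin{lemma}\label{lem:los}
Let $\kappa$ be uncountable, and suppose that no cardinal $\leq\kappa$ is measurable. Then $\omega^{2^\kappa}$ is not $\kappa$-Lindel\"of. If $\kappa$ is moreover a singular strong limit cardinal, then $\omega^\kappa$ is not $\kappa$-Lindel\"of.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is a set of functions $\kappa\to\omega$ such that, for every non-principal ultrafilter $D$ on $\kappa$, some $\varphi\in\Phi$ is constant on no member of $D$. Define $\varepsilon\colon\kappa\to\omega^\Phi$ by $\varepsilon(\alpha)(\varphi)=\varphi(\alpha)$. Every $x\in\omega^\Phi$ has an open neighbourhood with finite inverse image under $\varepsilon$. Otherwise the inverse images of its neighbourhoods would lie in a non-principal ultrafilter, and this would contain $\{\alpha:\varphi(\alpha)=x(\varphi)\}$ for every $\varphi\in\Phi$. These neighbourhoods form a cover of $\omega^\Phi$ with no subcover of cardinality less than $\kappa$.

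By hypothesis, no non-principal ultrafilter on a set of cardinality at most $\kappa$ is countably complete. So $\Phi$ may be taken to consist of all $2^\kappa$ functions. If $\kappa$ is a singular strong limit, partition it into fewer than $\kappa$ blocks, each of cardinality less than $\kappa$. An ultrafilter on $\kappa$ either contains a block or induces a non-principal ultrafilter on the set of blocks. Hence it suffices to take the functions which vanish outside one block or are constant on every block, and there are only $\kappa$ of them.
\end{proof}

\section{The basic group of the construction}

In this section we construct the countable group $H$. It contains elements $a_0,a_1,\ldots$ such that, in any $\SJ$-series, $a_m$ is covered by a jump of large defect which lies above the jumps of the earlier elements. The commutator relations responsible for this will be uniform enough to survive in cartesian powers. We denote by $\Cclass$ the class of countable torsion-free $\SJ$-groups.

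We first recall Hall's wreath product \cite{Hall} of a family $(K_i)_{i\in\Z}$ of groups. Let $\Omega$ be the set of sequences $x=(x_i)_{i\in\Z}$ with $x_i\in K_i$ and $x_i=1$ for all but finitely many $i$. An element $k\in K_i$ acts on $\Omega$ as follows: if $x_j=1$ for all $j>i$, it replaces the coordinate $x_i$ by $x_ik$; otherwise it fixes $x$. This action of $K_i$ is faithful, and we identify $K_i$ with its image. The permutation group generated by all the $K_i$ is denoted by $\Wr_{i\in\Z}K_i$.

\begin{lemma}\label{lem:wreath}
Let $W=\Wr_{i\in\Z}K_i$.
\begin{enumerate}
\item If $i<j$ and $1\neq b\in K_j$, then $[K_i,K_i^b]=\{1\}$.
\item If every $K_i$ belongs to $\Cclass$, then so does $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K_i$ moves only points of $\Delta=\{x:x_l=1\text{ for all }l>i\}$, so $K_i^b$ moves only points of $\Delta b$. The latter have $j$-th coordinate $b$. Thus $\Delta\cap\Delta b=\varnothing$, which proves~(i).

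Write $x^{>i}=(x_j)_{j>i}$ and $\Omega_i=\{x^{>i}:x\in\Omega\}$. For every $g\in W$ there are functions $g_i\colon\Omega_i\to K_i$ such that
\[
(xg)_i=x_i\,g_i(x^{>i})\qquad(x\in\Omega,\ i\in\Z),
\]
because this is true for the elements of each $K_j$ and is preserved by products. It follows that $W$ acts on $\Omega_i$. Let $N_i$ be the kernel of this action. Then $N_{i-1}\leq N_i$ and $K_i\leq N_i$, so the $N_i$ have union $W$; their intersection is trivial. On $N_i$ the map $g\mapsto g_i$ is a homomorphism into $K_i^{\Omega_i}$ with kernel $N_{i-1}$. By Lemma~\ref{lem:closure}, each $N_i/N_{i-1}$ is a torsion-free $\SJ$-group, and hence so is $W$. Clearly $W$ is countable.
\end{proof}

\begin{lemma}\label{lem:embed}
Every $P\in\Cclass$ is a subgroup of a group $T\in\Cclass$ such that $P\leq[T,\gen b]$ whenever $1\neq b\in P$.
\end{lemma}

\begin{proof}
We begin with a device of B.H.~Neumann and H.~Neumann \cite{NN}. Form $P^{\Z}\rtimes\gen z$, where $z$ has infinite order and $f^z(m)=f(m+1)$, and identify $P$ with the constant functions. For $p\in P$ put $f_p(m)=p^m$, so that $[f_p,z]=p$. The group $K=\gen{z,f_p:p\in P}$ belongs to $\Cclass$ by Lemma~\ref{lem:closure}, and $P\leq K'$.

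Let $W=\Wr_{i\in\Z}K_i$, where each $K_i$ is a copy of $K$ and $K_0=K$. The shift of coordinates induces an automorphism of $W$ taking $K_i$ onto $K_{i+1}$. Let $T$ be the corresponding semidirect product of $W$ by an infinite cyclic group. Then $T\in\Cclass$ by Lemmas~\ref{lem:closure} and~\ref{lem:wreath}. If $1\neq b\in P$, then $K_{-1}'\leq[T,\gen b]$ by Lemmas~\ref{lem:wreath}(i) and~\ref{lem:displace}. Being normal in $T$, the subgroup $[T,\gen b]$ also contains $K_0'$, and hence $P$.
\end{proof}

\begin{corollary}\label{cor:tower}
There are groups $P_0\leq P_1\leq\cdots$ in $\Cclass$ and an element $1\neq a\in P_0$ such that $P_0$ is perfect and $P_0\leq\com{P_n}n{\gen a}$ for every $n$.
\end{corollary}

\begin{proof}
Let $P_0$ be the McLain group $M(\mathbb Q,\mathbb Q)$, which is non-trivial, countable, perfect, torsion-free and locally nilpotent (see \cite{McLain} and \cite[Section~6.2]{Robinson}). Like every locally nilpotent group it has a central series, so $P_0\in\Cclass$. Choose $1\neq a\in P_0$, and obtain $P_{n+1}$ from $P_n$ by Lemma~\ref{lem:embed}. Then
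\[
\com{P_{n+1}}{n+1}{\gen a}=\com{[P_{n+1},\gen a]}{n}{\gen a}\geq\com{P_n}n{\gen a},
\]
and induction completes the proof.
\end{proof}

Fix these groups and the element $a$. Put $H=\Wr_{i\in\Z}K_i$, where $K_i$ is trivial for $i<0$ and is a copy of $P_i$ for $i\geq0$. Then $H\in\Cclass$. For $m\geq0$ let $\iota_m\colon P_m\to H$ be the embedding with image $K_m$, and set
\[
a_m=\iota_m(a).
\]
The elements $a_m$ are pairwise distinct.

\begin{proposition}\label{prop:key}
Let $s$ be a non-empty finite set, let $n<\omega$, and let $I$ be a set of functions $f\colon s\to\omega$, each satisfying $\max f\geq n$. For $v\in s$ define $g_v\in H^I$ by $g_v(f)=a_{f(v)}$, and put $L=\gen{g_v:v\in s}$. Then
\[
L\leq\com{H^I}nL'.
\]
\end{proposition}

\begin{proof}
Write $C=\com{H^I}nL$ and fix $v\in s$. For $J\subseteq I$ define a homomorphism $\theta_J\colon P_0\to H^I$ by
\begin{equation}\label{eq:theta}
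\theta_J(p)(f)=
\begin{cases}
\iota_{f(v)}(p),&f\in J,\\
1,&f\notin J.
\end{cases}
\end{equation}
Partition $I$ into finitely many sets $J$, each of which is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item $f(v)\geq n$ for all $f\in J$;
\item there is $u\in s$ such that $f(v)<f(u)$ for all $f\in J$.
\end{enumerate}
This is possible because $s$ is finite and $\max f\geq n$ on $I$. The element $g_v$ is the product of the corresponding elements $\theta_J(a)$. Since each $\theta_J(P_0)$ is perfect, it is enough to show that $\theta_J(P_0)\leq C$.

In case (a), formula \eqref{eq:theta} defines $\theta_J$ on the whole of $P_n$, and $\theta_J(p)^{g_v}=\theta_J(p^a)$ for $p\in P_n$. Hence $[\theta_J(M),\gen{g_v}]=\theta_J([M,\gen a])$ for every $M\leq P_n$. Corollary~\ref{cor:tower} now gives
\[
C\geq\com{\theta_J(P_n)}n{\gen{g_v}}=\theta_J\bigl(\com{P_n}n{\gen a}\bigr)\geq\theta_J(P_0).
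\]

In case (b), put $Q=\theta_J(P_0)$. Applying Lemma~\ref{lem:wreath}(i) in each coordinate $f\in J$, we get $[Q,Q^{g_u}]=\{1\}$. Therefore $Q\leq\com Qn{\gen{g_u}}\leq C$ by Lemma~\ref{lem:displace}.
\end{proof}

\section{Direct limits of cartesian powers}

We now reduce the search for counterexamples to a question about integer-valued functions.

\begin{definition}
A \emph{weight} on a set $V$ is a function $w$ from the non-empty finite subsets of $V$ to $\omega$. A \emph{majorant of $w$ on} $X\subseteq V$ is a function $f\colon X\to\omega$ such that
\[
\max_{v\in s}f(v)\geq w(s)\qquad\text{for every non-empty finite }s\subseteq X.
\]
The set of these functions is denoted by $M(X)$. For an uncountable cardinal $\kappa$, we call $w$ \emph{$\kappa$-incompact} if $M(V)=\varnothing$, while $M(X)\neq\varnothing$ for all $X\subseteq V$ with $|X|<\kappa$.
\end{definition}

If $X$ is finite, $M(X)$ contains all large constant functions. The following extension property is what makes the maps of our direct system injective.

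\begin{lemma}\label{lem:extend}
Let $s$ be a non-empty finite subset of $X\subseteq V$. If $M(X)\neq\varnothing$, then the restriction map $M(X)\to M(s)$ is surjective.
\end{lemma}

\begin{proof}
Let $p\in M(s)$, choose $f\in M(X)$, and let $c$ be the maximum of $f$ on $s$. Put $f^*(v)=p(v)$ for $v\in s$, and $f^*(v)=\max\{f(v),c\}$ for $v\in X\setminus s$. Let $t\subseteq X$ be finite and non-empty. If $t\subseteq s$, the required inequality holds because $p\in M(s)$. Otherwise
\[
\max_{v\in t}f^*(v)\geq\max\Bigl\{c,\max_{v\in t\setminus s}f(v)\Bigr\}\geq\max_{v\in t}f(v)\geq w(t).
\]
Thus $f^*\in M(X)$.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $w$ be a $\kappa$-incompact weight on $V$. There is a torsion-free group $G(w)\notin\SJ$ of cardinality $|V|$ such that each of its subgroups of cardinality less than $\kappa$ embeds in a cartesian power of $H$, and hence belongs to $\SJ$.
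\end{theorem}

\begin{proof}
Note that $|V|\geq\kappa$. Throughout the proof, $s$ and $t$ denote non-empty finite subsets of~$V$.

\smallskip
\noindent\emph{The group.} Put $\Gamma_s=H^{M(s)}$. For $s\subseteq t$, composition with the restriction map $M(t)\to M(s)$ gives a homomorphism $\Gamma_s\to\Gamma_t$, which is injective by Lemma~\ref{lem:extend}. Let $\Gamma$ be the direct limit of this system, and regard each $\Gamma_s$ as a subgroup of $\Gamma$. The group $\Gamma$ is torsion-free.

For $v\in V$ let $g_v\in\Gamma_{\{v\}}$ be the function $f\mapsto a_{f(v)}$. It is given by the same formula in every $\Gamma_s$ with $v\in s$. If $u\neq v$, some majorant on $\{u,v\}$ takes two different values, and so $g_u\neq g_v$. Put $L_s=\gen{g_v:v\in s}$. Proposition~\ref{prop:key}, with $I=M(s)$ and $n=w(s)$, shows that $L_s\leq\com{\Gamma_s}{w(s)}{L_s}'$. As $L_s$ is finitely generated, there is a finitely generated group $E_s$ such that
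\begin{equation}\label{eq:witness}
L_s\leq E_s\leq\Gamma_s\qquad\text{and}\qquad L_s\leq\com{E_s}{w(s)}{L_s}'.
\end{equation}
Let $G=G(w)$ be the subgroup of $\Gamma$ generated by all the $E_s$. Then $|G|=|V|$.

\smallskip
\noindent\emph{The small subgroups.} Let $C\leq G$ have cardinality less than $\kappa$. There is a non-empty $X\subseteq V$ with $|X|<\kappa$ such that $C\leq\bigcup_{s\subseteq X}\Gamma_s$. Since $M(X)\neq\varnothing$, Lemma~\ref{lem:extend} shows that the restriction maps $M(X)\to M(s)$ induce embeddings $\Gamma_s\to H^{M(X)}$ for all $s\subseteq X$. These are compatible with the direct system. Hence $C$ embeds in $H^{M(X)}$, and $C\in\SJ$ by Lemma~\ref{lem:closure}.

\smallskip
\noindent\emph{The obstruction.} Assume that $G$ has an $\SJ$-series. Let $(A_v,B_v)$ be the jump covering $g_v\neq1$, and let $f(v)$ be the defect of $B_v$ in $G$. Given $s$, choose $v\in s$ for which $B_v$ is largest, so that $L_s\leq B_v$. If $f(v)\leq w(s)$, then \eqref{eq:defect} and \eqref{eq:witness} yield
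\[
g_v\in\com G{w(s)}{B_v}'\leq B_v'\leq A_v,
\]
which is false. Hence $f(v)>w(s)$. As $s$ was arbitrary, $f\in M(V)$, contrary to the hypothesis.
\end{proof}

\section{The counterexamples}

By Theorem~\ref{thm:realize}, it remains to produce incompact weights. Related boundedness problems for functions of two variables, also involving $\bb$ and non-reflecting stationary sets, occur in the study of sequential fans \cite{BL,EGKTT}. Our principal source of weights is the following.

\begin{proposition}\label{prop:cover}
Let $\kappa$ be uncountable and let $\lambda\geq\bb$. If $\omega^\lambda$ is not $\kappa$-Lindel\"of, there is a $\kappa$-incompact weight on a set of cardinality $\lambda$.
\end{proposition}

\begin{proof}
Take an open cover with no subcover of cardinality less than $\kappa$. After refining it, we may assume that it consists of the sets $\{x\in\omega^\lambda:x\supseteq p\}$, where $p$ runs over a set $\mathcal P$ of finite partial functions from $\lambda$ to $\omega$. For $T\subseteq\lambda$ put
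\begin{equation}\label{eq:Z}
Z(T)=\{x\in\omega^\lambda: x\text{ extends no }p\in\mathcal P\text{ with }\operatorname{dom}p\subseteq T\}.
\end{equation}
These sets decrease as $T$ grows, and membership in $Z(T)$ depends only on the coordinates in $T$. If $|T|<\kappa$, then fewer than $\kappa$ members of $\mathcal P$ have domain in $T$, so $Z(T)\neq\varnothing$.

Let $\mathcal B$ be an unbounded family of $\bb$ increasing functions. Put $V=\lambda\times\mathcal B$, let $\pi\colon V\to\lambda$ be the projection, and define
\[
w(s)=\min_{x\in Z(\pi(s))}\ \max_{(i,h)\in s}h(x_i).
\]
If $X\subseteq V$ and $|X|<\kappa$, choose $x\in Z(\pi(X))$. Then $(i,h)\mapsto h(x_i)$ is a majorant on $X$.

Suppose that $f$ is a majorant on $V$. For each $i<\lambda$ there is $n_i<\omega$ such that the family
\[
\mathcal B_i=\{h\in\mathcal B:f(i,h)=n_i\}
\]
is unbounded. In particular, there is $k_i<\omega$ for which $\{h(k_i):h\in\mathcal B_i\}$ is infinite. The set
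\[
K=\prod_{i<\lambda}\{0,\ldots,k_i\}
\]
is compact, so finitely many members of the cover suffice to cover it. Hence $K\cap Z(T)=\varnothing$ for some non-empty finite $T\subseteq\lambda$.

Let $n=\max_{i\in T}n_i$. For $i\in T$ choose $h_i\in\mathcal B_i$ with $h_i(k_i)>n$, and put $s=\{(i,h_i):i\in T\}$. The maximum of $f$ on $s$ is $n$, so $w(s)\leq n$. Thus some $x\in Z(T)$ satisfies $h_i(x_i)\leq n$, and consequently $x_i<k_i$, for all $i\in T$. Replacing the other coordinates of $x$ by $0$, we obtain a point of $K\cap Z(T)$, a contradiction.
\end{proof}

Since $\bb$ may exceed $\aleph_k$, the cardinals $\aleph_k$ need a separate argument. We adapt to sequences of ultrafilters the familiar stepping-up method used for powers of $\omega$ (compare \cite{Mycielski}). If $D$ is an ultrafilter on $I$ and $u\colon I\to J$, we write $u(D)=\{Y\subseteq J:u^{-1}(Y)\in D\}$.

\begin{lemma}\label{lem:step}
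For each $k<\omega$ there is a set $\Phi_k$ of at most $\aleph_k$ functions $\omega_k\to\omega$ with the following property. For every sequence $(D_n)_{n<\omega}$ of non-principal ultrafilters on $\omega_k$, there is $\varphi\in\Phi_k$ such that $\varphi(D_n)$ is non-principal for infinitely many $n$.
\end{lemma}

\begin{proof}
For $k=0$ the identity function suffices. Assume that $\Phi_k$ is given. For each $\alpha<\omega_{k+1}$ fix an injection $e_\alpha\colon\alpha\to\omega_k$, and define $u_\alpha,v_\alpha\colon\omega_{k+1}\to\omega_k$ by
\[
u_\alpha(\beta)=e_\beta(\alpha)\quad(\beta>\alpha),\qquad v_\alpha(\beta)=e_\alpha(\beta)\quad(\beta<\alpha),
\]
all other values being $0$. Let $\Phi_{k+1}$ consist of the functions $\varphi\circ u_\alpha$ and $\varphi\circ v_\alpha$, where $\varphi\in\Phi_k$ and $\alpha<\omega_{k+1}$. Given non-principal ultrafilters $D_n$ on $\omega_{k+1}$, it is enough to find one map $u_\alpha$ or $v_\alpha$ under which $D_n$ has non-principal image for infinitely many $n$; the inductive hypothesis then applies to the sequence of these images.

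Suppose that $D_n$ contains a bounded set for infinitely many $n$. Then a single ordinal $\alpha<\omega_{k+1}$, viewed as a set, belongs to all these $D_n$. The map $v_\alpha$ is injective on $\alpha$ and so has the required property.

Otherwise, for all large $n$, every final segment of $\omega_{k+1}$ belongs to $D_n$. Now $u_\alpha(\beta)\neq u_{\alpha'}(\beta)$ whenever $\alpha<\alpha'<\beta$. So, for each such $n$ and each $\xi<\omega_k$, there is at most one $\alpha$ with $\{\xi\}\in u_\alpha(D_n)$. This excludes at most $\aleph_k$ values of $\alpha$, and any other value gives a suitable $u_\alpha$.
\end{proof}

\begin{proposition}\label{prop:alephk}
For $1\leq k<\omega$ there is an $\aleph_k$-incompact weight on a set of cardinality $\aleph_k$.
\end{proposition}

\begin{proof}
Let $V=\Phi_k$. For a non-empty finite $s\subseteq V$ put
\[
E(s,n)=\{\beta<\omega_k:\varphi(\beta)\leq n\text{ for all }\varphi\in s\}.
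\]
These sets increase with $n$ and have union $\omega_k$. Let $w(s)$ be the least $n$ such that $E(s,n)$ is unbounded in $\omega_k$.

Let $X\subseteq V$ with $|X|<\aleph_k$. By regularity, some $\beta<\omega_k$ lies outside all the sets $E(s,n)$ with $s\subseteq X$ and $n<w(s)$. Then $\varphi\mapsto\varphi(\beta)$ is a majorant on $X$.

Suppose that $f$ is a majorant on $V$, and fix $n$. The sets $E(s,n)$ for which $f\leq n$ on $s$ are unbounded, and the intersection of two of them is another. So they all belong to some non-principal ultrafilter $D_n$. For each $\varphi\in V$ and each $n\geq f(\varphi)$, the ultrafilter $\varphi(D_n)$ contains $\{0,\ldots,n\}$ and is therefore principal. This contradicts Lemma~\ref{lem:step}. Thus $w$ is $\aleph_k$-incompact, and in particular $|V|=\aleph_k$.
\end{proof}

Our last weight comes from the standard separation argument for ladder systems.

\begin{proposition}\label{prop:ladder}
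Let $\lambda$ be regular and uncountable, and let $S\subseteq\lambda$ be a non-reflecting stationary set of ordinals of cofinality $\omega$. Then there is a $\lambda$-incompact weight on $S$.
\end{proposition}

\begin{proof}
For $\delta\in S$ choose a strictly increasing sequence $c_\delta\colon\omega\to\delta$ cofinal in $\delta$. Its \emph{tails} are the sets $C_\delta(n)=\{c_\delta(m):m\geq n\}$. Two of these sequences have only finitely many values in common, so we may define $w(s)$ as the least $n$ such that the sets $C_\delta(n)$, $\delta\in s$, are pairwise disjoint. A majorant on $S$ would have a constant value $n$ on a stationary set. On this set $\delta\mapsto c_\delta(n)$ would be regressive and injective, contrary to Fodor's lemma.

We claim that, for $\alpha<\beta<\lambda$, the sequences $c_\delta$ with $\delta\in S\cap(\alpha,\beta]$ have pairwise disjoint tails contained in the open interval $(\alpha,\beta)$. We use induction on $\beta$, the successor step being trivial. If $\beta$ is a limit, non-reflection provides a strictly increasing continuous sequence $(\gamma_\xi)_{\xi<\operatorname{cf}\beta}$, cofinal in $\beta$, with $\gamma_0=\alpha$ and $\gamma_\xi\notin S$ for every limit $\xi>0$. If $\beta\in S$, we let $\gamma_1,\gamma_2,\ldots$ enumerate a tail of $c_\beta$. Every $\delta\in S\cap(\alpha,\beta)$ lies in one of the intervals $(\gamma_\xi,\gamma_{\xi+1}]$. Applying the inductive hypothesis to each of them gives pairwise disjoint tails which avoid all the $\gamma_\xi$, and the claim follows.

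A subset of $S$ of cardinality less than $\lambda$ is contained in some interval $(0,\beta]$. The indices at which the disjoint tails begin form a majorant on it.
\end{proof}

\section{The recognition theorem}

We now prove the positive half of our results and assemble the proofs of the theorems in the introduction. As in Mal'cev's method for local theorems (see \cite[Chapter~8]{Robinson}), we replace a series by a binary relation. Consider a total preorder $\preccurlyeq$ on a group $G$, with strict part $\prec$, such that
\begin{enumerate}[label=(S\arabic*)]
\item $1\prec x$ whenever $x\neq1$;
\item if $x\preccurlyeq z$ and $y\preccurlyeq z$, then $xy^{-1}\preccurlyeq z$;
\item if $x\preccurlyeq z$, $y\preccurlyeq z$ and $z\neq1$, then $[x,y]\prec z$.
\end{enumerate}
The non-empty initial segments of $\preccurlyeq$ form an abelian series, whose jumps are the pairs $(\{x:x\prec z\},\{x:x\preccurlyeq z\})$ with $z\neq1$. Every abelian series arises in this way: put $x\preccurlyeq y$ when each term containing $y$ contains $x$.

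\begin{proposition}\label{prop:positive}
Let $\kappa$ and $\lambda$ be uncountable cardinals such that $\lambda^{\aleph_0}=\lambda$ and $\omega^\lambda$ is $\kappa$-Lindel\"of. If $|G|\leq\lambda$ and every subgroup of $G$ of cardinality less than $\kappa$ belongs to $\SJ$, then $G\in\SJ$.
\end{proposition}

\begin{proof}
Let $x,y$ range over $G$, and let $X$ range over the non-empty countable subsets of $G$. Introduce variables
\[
r(x,y)\in\{0,1\},\qquad d(X)\in\omega,\qquad c(X,y)\in X\cup\{*\},
\]
where $*$ is a new symbol, and write $x\preccurlyeq y$ for $r(x,y)=1$. The value $d(X)$ is to bound the defect of the least term containing $X$, and $c(X,y)$ is to certify that $y$ belongs to that term. There are at most $\lambda$ variables, each with countably many values. Hence the space $\Sigma$ of all assignments of values, with the product topology, is $\kappa$-Lindel\"of. We impose the following conditions.
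\begin{enumerate}[label=(C\arabic*)]
\item Each instance of (S1)--(S3) and of the axioms for a total preorder.
\item For each $X$, each $x\in X$ and each $y\in G$: if $c(X,y)=x$, then $y\preccurlyeq x$; and if $y\preccurlyeq x$, then $c(X,y)\neq*$.
\item For each $X$, each $n<\omega$, all finite $Y,Z\subseteq G$ and each $g\in\com{\gen Z}n{\gen Y}$: if $d(X)=n$ and $c(X,y)\neq*$ for all $y\in Y$, then $c(X,g)\neq*$.
\end{enumerate}
Each single condition involves finitely many variables, so it defines a closed subset of $\Sigma$.

Consider fewer than $\kappa$ of the conditions. All the elements and sets occurring in them are contained in a subgroup $L$ of cardinality less than $\kappa$. Choose an $\SJ$-series of $L$ and use its preorder to define $r$ on $L\times L$. For $X\subseteq L$, the set
\[
T_X=\{y\in L:y\preccurlyeq x\text{ for some }x\in X\}
\]
is a term of the series. Let $d(X)$ be its defect in $L$. For $y\in T_X$ let $c(X,y)$ be some $x\in X$ with $y\preccurlyeq x$, and for $y\in L\setminus T_X$ put $c(X,y)=*$. Give the remaining variables arbitrary values. This assignment satisfies the chosen conditions; for those of type (C3) we use \eqref{eq:defect} in $L$.

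Since $\Sigma$ is $\kappa$-Lindel\"of, some assignment satisfies all the conditions at once. By (C1) it defines an abelian series of $G$. Suppose that a term $K$ of this series is not subnormal. By \eqref{eq:defect}, for each $n$ there are finite sets $Y_n\subseteq K$ and $Z_n\subseteq G$ and an element
\[
g_n\in\com{\gen{Z_n}}n{\gen{Y_n}}\setminus K.
\]
Put $X=\{1\}\cup\bigcup_{m<\omega}Y_m$ and $n=d(X)$. For $y\in Y_n$ we have $y\in X$ and $y\preccurlyeq y$, so $c(X,y)\neq*$ by (C2). Then $c(X,g_n)\neq*$ by (C3), and (C2) gives $g_n\preccurlyeq x$ for some $x\in X\subseteq K$. As $K$ is an initial segment, $g_n\in K$, a contradiction. Therefore the series is an $\SJ$-series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Proposition~\ref{prop:positive} shows that (ii) implies (i). If (ii) fails, Proposition~\ref{prop:cover} applies because $\lambda\geq2^{\aleph_0}\geq\bb$, and Theorem~\ref{thm:realize} provides a counterexample to (i).
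\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\kappa$ be $\omega_1$-strongly compact, and let $G$ be a group whose subgroups of cardinality less than $\kappa$ belong to $\SJ$. Put $\lambda=(|G|+\kappa)^{\aleph_0}$. Then $G\in\SJ$ by Theorem~\ref{thm:quoted}(i) and Proposition~\ref{prop:positive}.

If $\kappa$ is not $\omega_1$-strongly compact, Theorem~\ref{thm:quoted}(i) gives a cardinal $\lambda$ such that $\omega^\lambda$ is not $\kappa$-Lindel\"of. Increasing $\lambda$ if necessary, we may assume that $\lambda\geq\bb$. When no cardinal $\leq\kappa$ is measurable, Lemma~\ref{lem:los} allows us to take $\lambda=2^\kappa$. Proposition~\ref{prop:cover} and Theorem~\ref{thm:realize} now give the required torsion-free group, of cardinality $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Theorem~\ref{thm:realize}, we need a $\lambda$-incompact weight on a set of cardinality $\lambda$. In cases (i) and (iv) it is given by Propositions~\ref{prop:alephk} and~\ref{prop:ladder}. In cases (ii) and (iii) we have $\lambda\geq\bb$, and $\omega^\lambda$ is not $\lambda$-Lindel\"of by Theorem~\ref{thm:quoted}(ii) and Lemma~\ref{lem:los}, respectively. So Proposition~\ref{prop:cover} applies. Case (iii) includes $\beth_\omega$, since this is the least uncountable strong limit cardinal and measurable cardinals are strong limits.

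Let $\lambda$ be weakly compact, that is, strongly inaccessible with the tree property. Then $\lambda^{\aleph_0}=\lambda$, and it is well known that $\omega^\lambda$ is $\lambda$-Lindel\"of. Indeed, given a cover by basic open sets with no subcover of cardinality less than $\lambda$, define $Z(T)$ as in \eqref{eq:Z}. The restrictions $x|_\alpha$, with $\alpha<\lambda$ and $x\in Z(\alpha)$, form a tree of height $\lambda$ whose levels are non-empty and of cardinality less than $\lambda$. The union of a cofinal branch is an uncovered point, which is absurd. By Proposition~\ref{prop:positive}, there is no critical group of cardinality $\lambda$.

Finally, assume the axiom of constructibility. Then the generalized continuum hypothesis holds and there are no measurable cardinals, so (iii) covers every singular cardinal. By Theorem~\ref{thm:quoted}(iii), case (iv) covers every regular uncountable cardinal which is not weakly compact.
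\end{proof}

\begin{remark}
One may weaken Definition~\ref{def:SJ} by requiring subnormality only of the terms which occur in jumps. The three theorems of the introduction hold for this class as well. The obstruction in Theorem~\ref{thm:realize} uses only the upper terms of jumps, and in Proposition~\ref{prop:positive} it suffices to let $X$ range over singletons.
\end{remark}

\begin{remark}
If $\bb<\aleph_\omega$, parts (i) and (ii) of Theorem~\ref{thm:critical} give critical groups in every uncountable cardinality below the first weakly inaccessible cardinal. We do not know whether this conclusion can be proved without an assumption on $\bb$.
\end{remark}

\end{document}
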